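# Counting Matchings Without Weights in Graph Families of Large Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of counting the matchings of a graph taken from a fixed family $\mathcal G$. Amarilli and Monet (MFCS 2022) considered a weighted version, where each edge carries an arbitrary rational probability. They proved it #P-hard under ZPP reductions whenever $\mathcal G$ is *treewidth-constructible*, meaning that members of large treewidth can be built in polynomial time. They asked whether the weights can be removed if $\mathcal G$ is closed under subgraphs. We prove that they can: unweighted counting of matchings is #P-hard under ZPP reductions on every subgraph-closed treewidth-constructible family. On every treewidth-constructible family, the weighted problem is already hard with probabilities $0$ and $p$, for any fixed rational $0<p<1$. Our reduction only needs the treewidth to be polylogarithmic in the size of the graph. Under a circuit lower bound hypothesis, this yields characterizations that assume no constructibility. We obtain analogous hardness results for edge covers, independent sets, and the Tutte polynomial.

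## 1 Introduction

Counting the matchings of a graph is a basic #P-hard problem, and it stays hard on restricted inputs such as 3-regular planar graphs [17, 19]. It is tractable on graphs of bounded treewidth. It is natural to ask whether small treewidth is the only structural reason for tractability. Some closure condition is needed for this question to make sense, as the matchings of complete graphs are easy to count. The usual one is closure under subgraphs.

Amarilli and Monet [3] answered a weighted form of the question. In their problem $\mathrm{PrMatching}(\mathcal G)$, the input is a graph of $\mathcal G$ with a rational probability on each edge, and the output is the probability that the resulting random edge set is a matching. They showed #P-hardness under ZPP reductions for every treewidth-constructible family (Definition 2.3). Their proof depends on finely tuned probabilities, and they left open both the unweighted problem and the case of families that are not treewidth-constructible.

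This paper addresses both questions. Our main result removes the weights.

**Result 1.** *Let $\mathcal G$ be a treewidth-constructible graph family that is closed under subgraphs. Then counting the matchings of a graph of $\mathcal G$ is #P-hard under ZPP reductions.*

As probability $0$ deletes an edge, the same reduction strengthens the main theorem of [3] under its original hypothesis.

**Result 2.** *Let $\mathcal G$ be any treewidth-constructible family, and fix a rational $0<p<1$. Then $\mathrm{PrMatching}(\mathcal G)$ is #P-hard under ZPP reductions, even if every probability is $0$ or $p$.*

The value $0$ cannot be dispensed with, again because of complete graphs. Our third result drops constructibility. Let $w_{\mathcal G}(N)$ be the largest treewidth of a graph of $\mathcal G$ of size at most $N$.

**Result 3.** *Assume that some #P function needs circuits of size $2^{n^{\Omega(1)}}$, and let $\mathcal G$ be any subgraph-closed family. Counting matchings on $\mathcal G$ is #P-hard under non-uniform reductions if and only if $w_{\mathcal G}(N)\ge N^{\Omega(1)}$. It has quasi-polynomial circuits if and only if $w_{\mathcal G}(N)\le(\log N)^{O(1)}$.*

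As in [2, 3], we start from a hard planar instance $H$ and find a subdivision of it in a graph $G$ of large treewidth. The difficulty is that the edges of $H$ are subdivided to different lengths, which we do not choose. In [3], probabilities are used to make these paths behave alike, so that interpolation applies. We do not interpolate. Instead, we observe that, modulo the Fibonacci number $f_\ell$, adding $\ell$ edges to a path multiplies the number of matchings by a known unit. It is thus enough to control the lengths *modulo $\ell$*. We achieve this by extracting a larger graph that offers many alternative routes for each edge, and choosing a prime $\ell$ only afterwards. One oracle call then gives the number of matchings of $H$.

After the preliminaries (Section 2), we treat subdivisions whose lengths are all $1$ modulo $\ell$ (Section 3), and show how to find them (Section 4). Section 5 extends the method to other counting problems and proves Result 2. Section 6 proves Result 3. Two computations are deferred to the appendix.

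**Related work.** The closest work is [3], which builds on the lower bound of Amarilli, Bourhis and Senellart [2] for probabilistic query evaluation. To our knowledge, the unweighted question has remained open since then. Kreutzer and Tazari [11] and Ganian et al. [8] proved lower bounds for MSO model checking on subgraph-closed families whose treewidth is not polylogarithmic. We follow [8] in using advice to avoid constructibility. For *perfect* matchings the picture is different, as planar graphs are tractable; see [13] for minor-closed families.

Subdivisions with modular constraints have a long history. Thomassen [14] showed that large treewidth forces subdivisions of subcubic planar graphs with all lengths divisible by a given integer. Alon and Krivelevich [1] proved an analogue for clique minors. They also noted that, for a modulus fixed in advance, no nonzero residue can be guaranteed. We obtain arbitrary residues, with polynomial bounds, by letting the modulus depend on the host graph. Chaining two-way choices and applying the Cauchy–Davenport theorem, as we do in Section 4, is the device used in [1, Section 3] to find cycles of length divisible by a prime.

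Recurrences along subdivided edges are standard in counting reductions [3, 10, 15, 19], and modular arithmetic was already used by Valiant [16].

## 2 Preliminaries

Logarithms are in base 2. The Fibonacci numbers are given by $f_0=0$, $f_1=1$ and $f_{n+2}=f_{n+1}+f_n$. Consecutive Fibonacci numbers are coprime.

**Reductions.** A *ZPP algorithm* is a randomized polynomial-time algorithm that returns a correct output with probability at least $1/2$, and otherwise reports failure. A *ZPP reduction* is such an algorithm with an oracle. By repetition, the failure probability can be made exponentially small. Hence a ZPP reduction from one #P-hard problem establishes #P-hardness under ZPP reductions [3, Appendix A].

**Graphs and problems.** Graphs are finite, nonempty, and simple unless stated otherwise. The *size* of $G=(V_G,E_G)$ is $|G|=|V_G|+|E_G|$. A graph is *subcubic* if its degrees are at most 3. We write $\#\mathrm{Matching}(G)$ for the number of matchings of $G$, and $\#\mathrm{Matching}(\mathcal G)$ for the problem of computing it for $G\in\mathcal G$.

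**Theorem 2.1** ([19]; see also [3, Section 5]). *Counting the matchings of 3-regular planar graphs is #P-hard.*

We write $\mathrm{PrMatching}_p(\mathcal G)$ for the restriction of $\mathrm{PrMatching}(\mathcal G)$ to probabilities in $\{0,p\}$. Let $m_\lambda(G)=\sum_M\lambda^{|M|}$, where $M$ ranges over the matchings of $G$. If the edges of a subgraph $G'$ have probability $p$ and all others have probability $0$, then the probability of a matching is
$$(1-p)^{|E_{G'}|}\;m_\lambda(G'),\qquad\text{where }\lambda=p/(1-p).\tag{1}$$
In particular, an oracle for $\mathrm{PrMatching}_{1/2}(\mathcal G)$ counts the matchings of any subgraph of a given $G\in\mathcal G$.

**Treewidth and subdivisions.** For $\eta\colon E_H\to\{1,2,\dots\}$, the graph $\mathrm{Sub}(H,\eta)$ is obtained by replacing each edge $e$ of $H$ by a path of $\eta(e)$ edges with fresh inner vertices. We use the following form of the polynomial grid-minor theorem. A better exponent can be obtained from [9].

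**Theorem 2.2** (Chekuri and Chuzhoy [6]; see [2, Lemma 4.4]). *There are a constant $c_0$ and a ZPP algorithm that, given a planar subcubic graph $H$ and a graph $G$ with $\mathrm{tw}(G)\ge|V_H|^{c_0}$, computes a function $\eta$ and an isomorphism from $\mathrm{Sub}(H,\eta)$ to a subgraph of $G$.*

**Definition 2.3** ([2]). A family $\mathcal G$ is *treewidth-constructible* if some polynomial-time algorithm maps each integer $k$, given in unary, to a graph of $\mathcal G$ of treewidth at least $k$.

**Lemma 2.4.** *Let $\mathcal G$ be treewidth-constructible and let $c\ge1$ be a fixed integer. Given $h$ in unary, we can compute in polynomial time some $G\in\mathcal G$ with $\mathrm{tw}(G)\ge(h+\log|G|)^c$.*

*Proof.* There is an integer $a$ such that, for $k\ge2$, the graph $G$ built for $k$ has $|G|\le k^a$. Let $K=2ac+1$ and $k=(h+K)^{2c}$. Then $\log|G|\le 2ac(h+K)$, so $h+\log|G|\le(h+K)^2$. Hence $(h+\log|G|)^c\le k\le\mathrm{tw}(G)$. ∎

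## 3 Proof When All Subdivision Lengths Are Congruent to 1

We first show that the number of matchings of $H$ can be read from that of a single subdivision, provided that its lengths have the right residues.

**Proposition 3.1.** *Let $H$ be a graph with $m$ edges, let $\ell\ge2m+3$, and let $\eta(e)\equiv1\pmod\ell$ for every edge $e$. Put $k=\sum_e(\eta(e)-1)/\ell$, and let $s$ be the inverse of $f_{\ell-1}^{\,k}$ modulo $f_\ell$. Then*
$$\#\mathrm{Matching}(H)=\big(s\cdot\#\mathrm{Matching}(\mathrm{Sub}(H,\eta))\big)\bmod f_\ell .$$

The proof rests on the effect of lengthening one path. The Fibonacci expression below also appears in [3, Section 4].

**Lemma 3.2.** *Let $e$ be an edge of a graph $K$, and let $z_n$ be the number of matchings of $K$ after $e$ is replaced by a path of length $n$. For all $n,\ell\ge1$, we have $z_{n+\ell}\equiv f_{\ell-1}z_n\pmod{f_\ell}$.*

*Proof.* For $j\in\{0,1,2\}$, let $W_j$ count the matchings of $K-e$ that cover exactly $j$ endpoints of $e$. A path with $i\ge0$ edges has $f_{i+2}$ matchings, and each covered endpoint forbids the path edge next to it. So a matching counted by $W_j$ has $f_{n+2-j}$ extensions to the path. This also holds for $n=1$ and $j=2$, since $f_1=1$. Thus
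$$z_n=W_0f_{n+2}+W_1f_{n+1}+W_2f_n,$$
and so $z_{n+2}=z_{n+1}+z_n$. By induction on $\ell$, we get $z_{n+\ell}=f_\ell z_{n+1}+f_{\ell-1}z_n$. ∎

*Proof of Proposition 3.1.* We can go from $H$ to $\mathrm{Sub}(H,\eta)$ in $k$ steps, each adding $\ell$ to the length of one path. By Lemma 3.2,
$$\#\mathrm{Matching}(\mathrm{Sub}(H,\eta))\equiv f_{\ell-1}^{\,k}\cdot\#\mathrm{Matching}(H)\pmod{f_\ell}.$$
The inverse $s$ exists because $f_{\ell-1}$ and $f_\ell$ are coprime. Finally, $f_{n+2}\ge2f_n$ gives $f_\ell\ge f_{2m+3}\ge2^{m+1}>\#\mathrm{Matching}(H)$, so the residue equals the count. ∎

Note that $\ell$ only needs to be linear in $m$, although the modulus $f_\ell$ is exponentially large. This is what will allow us to control the lengths.

## 4 Proof for Arbitrary Subdivisions

We now prove the following statement, from which Result 1 will follow.

**Theorem 4.1.** *There are a constant $c$ and a ZPP algorithm with the following behavior. Its input is a planar subcubic graph $H$ and a graph $G$ with $\mathrm{tw}(G)\ge(|H|+\log|G|)^c$. Its output is a subgraph $G'$ of $G$ and integers $s,M$ such that*
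$$\#\mathrm{Matching}(H)=\big(s\cdot\#\mathrm{Matching}(G')\big)\bmod M .$$

The main tool is a version of Theorem 2.2 with prescribed residues. We need only one prime here, but Section 5 will use several.

**Proposition 4.2.** *There are a constant $c_1$ and a ZPP algorithm with the following behavior. Its input is a planar subcubic graph $H$, a function $\rho\colon E_H\to\mathbb Z$, an integer $t\ge2$ in unary, and a graph $G$ with $\mathrm{tw}(G)\ge x^{c_1}$, where $x=|H|+t+\log|G|$. Its output consists of $t$ distinct primes $\ell$ with $t<\ell\le16x^4$ and, for each of them, a function $\eta$ and a subgraph of $G$ isomorphic to $\mathrm{Sub}(H,\eta)$ such that*
$$\eta(e)\equiv\rho(e)\pmod\ell\quad\text{for all }e\in E_H .$$

Steps 1 to 4 prove the proposition, and Step 5 concludes.

**Step 1: Forcing two routes of different lengths.** A *diamond* has an entry $u$, an exit $v$, two other vertices $a,a'$, and the five edges $ua$, $ua'$, $aa'$, $av$, $a'v$. In a subdivision of a diamond, a *route* is a simple path from $u$ to $v$. There are four routes.

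**Fact 4.3.** *Every subdivision of a diamond has two routes of different lengths.*

*Proof.* Let $z\ge1$ be the length of the path replacing $aa'$, and let $y$ be the total length of the other four paths. The lengths of the routes $uav$ and $ua'v$ sum to $y$. Those of $uaa'v$ and $ua'av$ sum to $y+2z$. So the four lengths are not all equal. ∎

**Step 2: Extracting chains of diamonds.** Let $m=|E_H|$ and $b=\lceil\log|G|\rceil$. Let $\mathcal P$ consist of the $2mb+t$ smallest primes greater than $t$, and let $P=\max\mathcal P$. The $j$-th prime is at most $j^2$ for $j\ge2$, and $m,b,t\le x$. Hence $P\le(2mb+2t)^2\le16x^4$.

Build a graph $H^*$ from $H$ by replacing each edge by a chain of $2P$ fresh diamonds. In this chain, one edge joins the exit of each diamond to the entry of the next. Two more edges join the first entry and the last exit to the two endpoints of the original edge.

The graph $H^*$ is planar and subcubic. It has $|V_H|+8mP\le129x^5\le x^{10}$ vertices, because $x\ge3$. Taking $c_1=10c_0$, we can apply Theorem 2.2 to find a subdivision of $H^*$ in $G$. This is the only randomized step.

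For each $e\in E_H$ and $1\le i\le2P$, use Fact 4.3 to pick a *short* route and a strictly longer *long* route in the $i$-th subdivided diamond of $e$. Let $d_{e,i}$ be the difference of their lengths, so that $1\le d_{e,i}<|G|$.

Let $L_e$ be the length of the path that traverses the subdivided chain of $e$ using only short routes. For any $I\subseteq\{1,\dots,2P\}$, switching to the long routes in the diamonds of $I$ gives a path of length
$$L_e+\sum_{i\in I}d_{e,i}.\tag{2}$$
Choosing one such path for each $e$ gives a subdivision of $H$ in $G$, since distinct chains share no inner vertex.

**Step 3: Choosing the primes.** Call $\ell\in\mathcal P$ *bad for $e$* if it divides more than $P$ of the $2P$ numbers $d_{e,i}$. Each $d_{e,i}$ has at most $b$ prime divisors. So, for a fixed $e$, at most $2Pb$ pairs $(\ell,i)$ satisfy $\ell\mid d_{e,i}$, and therefore at most $2b$ primes are bad for $e$.

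As $|\mathcal P|=2mb+t$, at least $t$ primes of $\mathcal P$ are bad for no edge. We find $t$ of them by trying all of $\mathcal P$. For each such prime $\ell$ and each edge $e$, at least $P\ge\ell$ of the numbers $d_{e,i}$ are nonzero modulo $\ell$.

**Step 4: Choosing the routes.** We use the simplest case of the Cauchy–Davenport theorem.

**Fact 4.4.** *Let $\ell$ be prime, and let $d_1,\dots,d_r$ be integers of which at least $\ell-1$ are nonzero modulo $\ell$. Then every residue modulo $\ell$ equals $\sum_{i\in I}d_i$ for some $I\subseteq\{1,\dots,r\}$. Such a set $I$ can be found in time polynomial in $\ell$ and in the input size.*

*Proof.* In $\mathbb Z/\ell\mathbb Z$, let $S_0=\{0\}$ and $S_i=S_{i-1}\cup(S_{i-1}+d_i)$. Suppose that $d_i\not\equiv0$ and $S_i=S_{i-1}$. Then $S_{i-1}$ is nonempty and closed under adding the generator $d_i$, so it is the whole group. Hence each nonzero $d_i$ adds an element until the group is exhausted, and $S_r=\mathbb Z/\ell\mathbb Z$. We compute the sets $S_i$ in order, storing one witness subset for each element. ∎

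For each chosen prime $\ell$ and each edge $e$, Fact 4.4 gives a set $I$ for which (2) is congruent to $\rho(e)$ modulo $\ell$. The union of the corresponding paths and of the images of the vertices of $H$ is the required subgraph. This proves Proposition 4.2. ∎

**Step 5: Concluding.** To prove Theorem 4.1, apply Proposition 4.2 with $\rho$ constantly $1$ and $t=2|E_H|+2$. We have $x\le3(|H|+\log|G|)$ and $|H|+\log|G|\ge2$, so the treewidth condition holds if $c=3c_1$. Keep one of the primes $\ell$ and its subgraph $G'$. As $\ell\ge2|E_H|+3$, Proposition 3.1 applies, with $M=f_\ell$. The integers $M$ and $s$ are computable in polynomial time because $\ell\le16x^4$. ∎

*Proof of Result 1.* We reduce from the problem of Theorem 2.1. Given $H$, use Lemma 2.4 to build $G\in\mathcal G$ with $\mathrm{tw}(G)\ge(|H|+\log|G|)^c$, and apply Theorem 4.1. The graph $G'$ belongs to $\mathcal G$, and one oracle call on it yields $\#\mathrm{Matching}(H)$. ∎

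By (1), the same argument proves Result 2 for $p=1/2$, which already implies the main theorem of [3].

## 5 Results for Other Counting Problems

The only property of matchings used so far is a second-order recurrence along paths. We now show that, for functions with such a recurrence, large treewidth makes the problem at least as hard as on *all* planar graphs.

In this section, graphs may have parallel edges but no loops. The host graph $G$ and the members of $\mathcal G$ remain simple. For an edge $e$ of a graph $K$, we write $K\circ e$ for the result of replacing $e$ by a path of length 2, and $K/e$ for the result of contracting $e$.

**Definition 5.1.** Let $\lambda\in\mathbb Q$. An isomorphism-invariant function $Z$ from graphs to $\mathbb Q$ is *$\lambda$-recurrent* if:

- **(A)** $Z(K\circ e)=Z(K)+\lambda Z(K/e)$ whenever no other edge of $K$ is parallel to $e$;
- **(B)** there is an integer $D\ge2$ such that, for every $K$, the number $D^{|K|}Z(K)$ is an integer of absolute value at most $D^{2|K|}$.

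**Theorem 5.2.** *Let $Z$ be $\lambda$-recurrent, with $\lambda\ge-1/4$ and $\lambda\ne0$. There are a constant $c$ and a ZPP algorithm that, given any planar graph $H$ and a graph $G$ with $\mathrm{tw}(G)\ge(|H|+\log|G|)^c$, computes $Z(H)$ using an oracle for $Z$ on subgraphs of $G$. If $\lambda>-1/4$, one oracle call suffices.*

The Fibonacci numbers are replaced by Lehmer numbers [12]. Write $\lambda=u/w$ in lowest terms with $w>0$. Define $U_0=0$, $U_1=1$ and $U_{j+2}=U_{j+1}+\lambda U_j$. For an odd prime $\ell$, put
$$M_\ell=w^{(\ell-1)/2}\,U_\ell,\qquad\sigma_\ell=\lambda U_{\ell-1}.$$
Congruences modulo $M_\ell$ are understood in the ring of rationals whose denominators are coprime to $M_\ell$. The following lemma is proved in Appendix A.

**Lemma 5.3.** *Let $\ell>D^3$ be prime.*

1. *$M_\ell$ is a positive integer coprime to $wD$, and $\sigma_\ell$ is invertible modulo $M_\ell$.*
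2. *If a sequence in this ring satisfies $z_{n+2}=z_{n+1}+\lambda z_n$ for $n\ge n_0$, then $z_{n+\ell}\equiv\sigma_\ell z_n\pmod{M_\ell}$ for $n\ge n_0$.*
3. *If $\lambda=-1/4$, then $M_\ell=\ell$. Otherwise $M_\ell\ge\frac12\theta^{\ell-1}$, for some $\theta>1$ depending only on $\lambda$.*

*Proof of Theorem 5.2.* We first make $H$ subcubic. Fix a plane drawing of $H$. Replace each vertex $v$ of degree $d\ge1$ by a path $v_1\cdots v_d$, and attach the $i$-th edge in the cyclic order around $v$ to $v_i$. The resulting graph $H^\circ$ is simple, planar and subcubic, and $|H^\circ|\le5|H|$. Let $\rho(e)=1$ for the edges inherited from $H$, and $\rho(e)=0$ for the edges of the new paths.

Extend the notation $\mathrm{Sub}(H^\circ,\eta)$ to all $\eta\ge\rho$ by contracting the edges with $\eta(e)=0$. Then $\mathrm{Sub}(H^\circ,\rho)\cong H$. None of these graphs has a loop, since the new edges form disjoint paths and each inherited edge joins two different paths.

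Fix all lengths except that of one edge $e$, and let $K_n$ be the graph in which $e$ has length $n\ge\rho(e)$. Let $e'$ be an edge of the path replacing $e$ in $K_{n+1}$. Then $K_{n+1}\circ e'\cong K_{n+2}$ and $K_{n+1}/e'\cong K_n$. No edge is parallel to $e'$, since it would become a loop of $K_n$. By (A),
$$Z(K_{n+2})=Z(K_{n+1})+\lambda Z(K_n).$$
Now let $\ell>D^3$ be prime, and let $\eta\ge\rho$ be congruent to $\rho$ modulo $\ell$. Applying Lemma 5.3(2) repeatedly gives
$$Z(\mathrm{Sub}(H^\circ,\eta))\equiv\sigma_\ell^{\,k}\,Z(H)\pmod{M_\ell},\qquad k=\sum_e\frac{\eta(e)-\rho(e)}{\ell}.\tag{3}$$

Apply Proposition 4.2 to $H^\circ$, $\rho$, $G$ and $t=C|H|$, where $C\ge D^3$ is a constant depending on $Z$. Its treewidth condition holds if $c$ is large enough. The functions $\eta$ that it returns are positive, so they satisfy $\eta\ge\rho$. For each returned prime $\ell$, one oracle call, together with (3) and Lemma 5.3(1), gives the integer $Y=D^{|H|}Z(H)$ modulo $M_\ell$.

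By (B), $|Y|\le D^{2|H|}$. If $\lambda>-1/4$ and $C$ is large enough, then $M_\ell>2D^{2|H|}$ by Lemma 5.3(3), so one prime determines $Y$. If $\lambda=-1/4$, the moduli are $t$ distinct primes. Their product is at least $2^t$, which exceeds $2D^{2|H|}$ for large $C$, and we recover $Y$ by Chinese remaindering. ∎

Let $T(K;x,y)$ denote the Tutte polynomial. The next fact is checked in Appendix B.

**Fact 5.4.** *For rational $\lambda>0$, the function $m_\lambda$ is $\lambda$-recurrent. The number of edge covers and the number of independent sets are $1$-recurrent. For rationals $x\notin\{-1,0\}$ and $y$, the function $K\mapsto T(K;x,y)/(x+1)^{|E_K|}$ is $\lambda$-recurrent for $\lambda=-x/(x+1)^2$, and this $\lambda$ is nonzero and at least $-1/4$.*

*Proof of Result 2.* Let $\lambda=p/(1-p)$. By (1), Lemma 2.4, Theorem 5.2 and Fact 5.4, computing $m_\lambda$ on planar graphs reduces in ZPP to $\mathrm{PrMatching}_p(\mathcal G)$. It remains to see that the former problem is #P-hard, which follows from an interpolation argument of Valiant [17].

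Let $H$ be planar with $n$ vertices, and let $a_i$ count its matchings with $i$ edges. Attach $j$ new leaves to every vertex, obtaining a planar graph $H_j$. Then
$$m_\lambda(H_j)=(1+j\lambda)^n\sum_i a_i\left(\frac{\lambda}{(1+j\lambda)^2}\right)^{i}.$$
The points $\lambda/(1+j\lambda)^2$ for $0\le j\le n$ are distinct. Interpolation gives all the $a_i$, hence $\#\mathrm{Matching}(H)$, and Theorem 2.1 concludes. ∎

**Corollary 5.5.** *Let $\mathcal G$ be treewidth-constructible and closed under subgraphs. The following problems on $\mathcal G$ are #P-hard under ZPP reductions:*

1. *counting edge covers;*
2. *counting independent sets, or equivalently vertex covers;*
3. *evaluating $T(\cdot\,;x,y)$, for any fixed rationals with $x\notin\{-1,0\}$, $(x-1)(y-1)\notin\{1,2\}$ and $(x,y)\ne(1,1)$.*

*Proof.* Each problem is #P-hard on planar graphs: see [5] and [4, Appendix D] for the first, [15] for the second, and [18] for the third. For the third, loops can be removed, as each contributes a factor $y$. We conclude by Lemma 2.4, Theorem 5.2 and Fact 5.4. ∎

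Item 1 removes the weights from the edge cover theorem of [3]. Item 2 gives, for subgraph-closed families, the hardness for independent sets and vertex covers anticipated in the conclusion of [3], again without weights. Item 3 covers counting forests, acyclic orientations, connected spanning subgraphs, and proper $q$-colorings for $q\ge3$.

For $x\notin\{-1,0\}$, the exceptions in item 3 cannot be reduced. At those points the Tutte polynomial is tractable on planar graphs [18], which form a subgraph-closed treewidth-constructible family.

## 6 Results Without Constructibility

Theorem 4.1 depends on $|G|$ only through $\log|G|$. We use this to prove Result 3, under the following assumption.

**Hypothesis 6.1.** There are $\varepsilon>0$ and $g\in\#\mathrm P$ such that, for all large $n$, every Boolean circuit computing $g$ on $n$-bit inputs has size at least $2^{n^\varepsilon}$.

A *non-uniform reduction* to a problem on $\mathcal G$ is a deterministic polynomial-time algorithm with polynomial advice whose oracle calls are on graphs of $\mathcal G$. The problem has *quasi-polynomial circuits* if, for some $d\ge1$ and all large $N$, a circuit of size $2^{(\log N)^d}$ solves it on the graphs of $\mathcal G$ of size at most $N$.

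**Theorem 6.2.** *Assume Hypothesis 6.1, and let $\mathcal G$ be closed under subgraphs.*

1. *$\#\mathrm{Matching}(\mathcal G)$ is #P-hard under non-uniform reductions if and only if there is $\delta>0$ with $w_{\mathcal G}(N)\ge N^\delta$ for all large $N$.*
2. *$\#\mathrm{Matching}(\mathcal G)$ has quasi-polynomial circuits if and only if there is $C$ with $w_{\mathcal G}(N)\le(\log N)^C$ for all large $N$.*

*The same equivalences hold for $\mathrm{PrMatching}_{1/2}(\mathcal G)$ for every family $\mathcal G$.*

We use the standard fact that matchings can be counted in time $2^{O(\mathrm{tw}(G))}|G|^{O(1)}$, by dynamic programming on an approximately optimal tree decomposition (see [7, Chapter 7] for the method). We also need the following consequence of Theorem 4.1.

**Lemma 6.3.** *For each $g\in\#\mathrm P$ there is a constant $a\ge1$ with the following property. If $n\ge2$ and $\mathrm{tw}(G)\ge(n+\log|G|)^a$, then $g$ can be computed on $n$-bit inputs deterministically in time $(n+|G|)^{O(1)}$, with advice depending only on $n$ and $G$, and with an oracle counting the matchings of subgraphs of $G$.*

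*Proof.* By Theorem 2.1, $g$ reduces to counting the matchings of planar subcubic graphs $H$ with $|H|\le n^{a'}$, for some constant $a'\ge1$. With $a=a'c$, Theorem 4.1 applies to $G$ and to each such $H$. There are $2^{n^{O(1)}}$ possible inputs $H$. After polynomially many repetitions, the union bound shows that one random string succeeds for all of them. The advice is this string together with $G$. ∎

*Proof of Theorem 6.2.* For item 1, suppose that $w_{\mathcal G}(N)\ge N^\delta$ for large $N$. Given a #P function, take $N=n^B$ with $B\delta>2a$. For large $n$, some $G\in\mathcal G$ of size at most $N$ satisfies the condition of Lemma 6.3. This gives a non-uniform reduction.

Conversely, suppose that the function $g$ of Hypothesis 6.1 has a non-uniform reduction whose queries have size at most $n^B$. Suppose also that $w_{\mathcal G}(N)<N^{\varepsilon/(2B)}$ for infinitely many $N$. For such an $N$ and $n=\lfloor N^{1/B}\rfloor$, all queries have treewidth less than $(n+1)^{\varepsilon/2}$. Answering them by dynamic programming gives circuits for $g$ of size $2^{O(n^{\varepsilon/2})}$ for infinitely many $n$, a contradiction.

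For item 2, polylogarithmic treewidth gives a quasi-polynomial algorithm by dynamic programming. Conversely, suppose that there are circuits of size $2^{(\log N)^d}$ and that $w_{\mathcal G}$ has no polylogarithmic bound. Take $g$ from Hypothesis 6.1, its constant $a$ from Lemma 6.3, and an integer $C>d/\varepsilon$. For infinitely many $N$ we have $w_{\mathcal G}(N)\ge(2(\log N)^C)^a$. For such an $N$, let $n=\lfloor(\log N)^C\rfloor$. Some $G\in\mathcal G$ of size at most $N$ then satisfies $\mathrm{tw}(G)\ge(n+\log|G|)^a$. Combining Lemma 6.3 with the assumed circuits, we compute $g$ on $n$-bit inputs with circuits of size
$$2^{O((\log N)^d)}=2^{O(n^{d/C})}.$$
This again contradicts Hypothesis 6.1.

For $\mathrm{PrMatching}_{1/2}(\mathcal G)$, the proofs are the same, using (1) to translate between its instances and subgraphs of members of $\mathcal G$. ∎

**Remark 6.4.** Suppose that, for every $C$, we have $w_{\mathcal G}(N)\ge(\log N)^C$ for *all* large $N$. This holds when the treewidth of $\mathcal G$ is densely unbounded polylogarithmically [8], and hence when it is strongly unbounded polylogarithmically [11], the case raised in [3]. The proof of item 2 then applies to every large $n$, with $N=2^{\lceil n^{1/C}\rceil}$. So quasi-polynomial circuits for $\mathrm{PrMatching}(\mathcal G)$ would give every #P function circuits of size $2^{O(n^\varepsilon)}$ for every $\varepsilon>0$. For these families, the usual non-uniform Exponential Time Hypothesis can therefore replace Hypothesis 6.1 in the lower bound of item 2.

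Two questions remain. First, our reductions are still randomized, as in [3]. The only source of randomness is Theorem 2.2, so a deterministic version of that theorem would give #P-hardness in the ordinary sense. Second, we do not treat families that are closed only under *induced* subgraphs. These include the complete graphs, so a classification would need more than treewidth.

## A Proof of Lemma 5.3

**Size.** If $\lambda=-1/4$, then $U_j=j/2^{j-1}$ and $w=4$, so $M_\ell=\ell$.

Otherwise, $X^2-X-\lambda$ has real roots $\alpha>1/2$ and $\beta=1-\alpha$, with $0<|\beta|<\alpha$. We have $U_\ell=(\alpha^\ell-\beta^\ell)/(\alpha-\beta)$. If $\beta>0$, this is at least $\alpha^{\ell-1}$. If $\beta<0$, then since $\ell$ is odd it equals $(\alpha^\ell+|\beta|^\ell)/(\alpha+|\beta|)$, which is at least $\alpha^{\ell-1}/2$. Hence $M_\ell\ge\frac12\theta^{\ell-1}$ for $\theta=\alpha\sqrt w$. Moreover, $\theta^2>w|\alpha\beta|=|u|\ge1$. This proves item 3 and the positivity of $M_\ell$.

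**Integrality.** By induction, $U_j=\sum_{0\le i\le(j-1)/2}\binom{j-1-i}{i}\lambda^i$. With $r=(\ell-1)/2$, this gives
$$M_\ell=\sum_{i=0}^{r}\binom{2r-i}{i}u^iw^{r-i}.$$
So $M_\ell$ is an integer, congruent to $w^r$ modulo $u$ and to $u^r$ modulo $w$. It is therefore coprime to $uw$. In particular, $\lambda$ is invertible modulo $M_\ell$, and $U_\ell\equiv0\pmod{M_\ell}$.

**Periodicity.** Let $A=\begin{pmatrix}1&\lambda\\1&0\end{pmatrix}$. From $A^2=A+\lambda I$ we get $A^j=U_jA+\lambda U_{j-1}I$ for $j\ge1$. Thus
$$A^\ell\equiv\sigma_\ell I\pmod{M_\ell}.$$
Taking determinants gives $\sigma_\ell^2\equiv(-\lambda)^\ell$, so $\sigma_\ell$ is invertible. As $A$ maps the column vector $(z_{n+1},z_n)$ to $(z_{n+2},z_{n+1})$, item 2 follows.

**Coprimality with $D$.** Let $q$ be a prime divisor of $M_\ell$. Modulo $q$, the matrix $A$ is invertible and not scalar, while $A^\ell$ is scalar. Since $\ell$ is prime, $A$ has order exactly $\ell$ in $\mathrm{PGL}_2(\mathbb F_q)$. This group has fewer than $q^3$ elements, so $q^3>\ell>D^3$. Hence $q$ does not divide $D$, which completes item 1. ∎

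## B Proof of Fact 5.4

For each function, $Z(K)$ is a sum of at most $2^{|K|}$ terms, each a product of $O(|K|)$ rationals from a fixed finite set. For the Tutte polynomial, this is its expansion over edge subsets. Condition (B) follows.

For (A), let $e$ join $v$ and $v'$ and have no parallel edge. We classify structures of $K-e$ by two bits $b,b'$ describing $v,v'$. We write $W_{bb'}$ for the total weight of each class, and $W$ for the sum of the four values.

**Matchings.** Consider the matchings $M$ of $K-e$, weighted by $\lambda^{|M|}$. The bits say whether $v$ and $v'$ are covered. Then
$$\begin{aligned}Z(K)&=W+\lambda W_{00},\\ Z(K/e)&=W_{00}+W_{01}+W_{10},\\ Z(K\circ e)&=W+\lambda(W_{00}+W_{01})+\lambda(W_{00}+W_{10}).\end{aligned}$$

**Edge covers.** Consider the edge sets of $K-e$ that cover all vertices except possibly $v$ and $v'$. The bits say whether $v$ and $v'$ are covered. Then
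$$\begin{aligned}Z(K)&=W+W_{11},\\ Z(K/e)&=W_{01}+W_{10}+W_{11},\\ Z(K\circ e)&=W+(W_{01}+W_{11})+(W_{10}+W_{11}).\end{aligned}$$

**Independent sets.** Consider the independent sets of $K-e$. The bits say whether they contain $v$ and $v'$. Then
$$Z(K)=W-W_{11},\qquad Z(K/e)=W_{00}+W_{11},\qquad Z(K\circ e)=W+W_{00}.$$

In each of these three cases, (A) follows by substitution.

**Tutte polynomial.** If $e$ is not a bridge, deletion–contraction on one of its two halves gives $T(K\circ e)=xT(K-e)+T(K)$, and we also have $T(K-e)=T(K)-T(K/e)$. If $e$ is a bridge, then $T(K)=xT(K/e)$ and $T(K\circ e)=x^2T(K/e)$. In both cases,
$$T(K\circ e)=(x+1)\,T(K)-x\,T(K/e).$$
Dividing by $(x+1)^{|E_K|+1}$ gives (A) with $\lambda=-x/(x+1)^2$. This value is nonzero because $x\ne0$, and it is at least $-1/4$ because $(x+1)^2\ge4x$. ∎
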